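\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Rp}{R_{\mathrm{piv}}}
\newcommand{\Rf}{R_{\mathrm{full}}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Fact}{Fact}
\allowdisplaybreaks

\begin{document}
\title{Sharp Sample Complexities of Estimating Gumbel--Max Watermark Proportions: When Does the Pivotal Reduction Cost Anything?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how accurately $N$ tokens reveal the fraction of a text that carries a Gumbel--max watermark, when the next-token distributions are unknown and have no atom above $1-\Delta$. Chai and Wang left two gaps in this problem: the exponent of the rate for pivotal statistics, and the role of the alphabet size $k$ under full observation. We prove that the pivotal rate is $N^{-(2/\pi)\arctan\sqrt\Delta}$ up to universal constants. For fixed $\Delta$, full observation improves this rate by a factor of order $\exp\{\Theta(\log^2N/(k+\log N))\}$. Hence pivots are optimal up to a constant exactly when $k\gtrsim\log^2N$, and have the optimal exponent exactly when $k\gg\log N$. For $\Delta\le1/3$ we also find the order of the logarithm of the full-observation sample complexity, uniformly in all parameters. It is governed by the approximate degree of the AND function.
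\end{abstract}
\tableofcontents

\section{Introduction}
A verifier who is handed a document written partly by a person and partly by a watermarked language model may want to know how large the second part is. We consider this question for the Gumbel--max watermark \cite{AK}, in the model of \cite{Li,CW}.

The alphabet has $k\ge2$ tokens. Each of $N$ independent positions has a vector $U$ of $k$ independent $\mathrm{Unif}(0,1)$ variables and its own unknown next-token prediction (NTP) distribution in
\[
\cP=\{P=(p_v)_{v\le k}:\ \max_v p_v\le1-\Delta\},\qquad 0<\Delta<1,\quad k\ge1/(1-\Delta).
\]
Put $X_v=-\log U_v$. With probability $1-\varepsilon$, the token $w$ is drawn from $P$ independently of $U$. With probability $\varepsilon$, it is watermarked, meaning that $w=\arg\min_vX_v/p_v$. The goal is to estimate $\varepsilon$ in one of two settings.
\begin{enumerate}
\item \textbf{Full observation.} The pair $(w,X)$ is seen at each position.
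\item \textbf{Reduction to pivotal statistics.} Only $X_w$ is seen at each position.
\end{enumerate}

\subsection{Main Results}
Fix $\delta\in(0,1/8]$. Call an accuracy $\tau$ \emph{attainable} if some estimator satisfies $\Pr(|\widehat\varepsilon-\varepsilon|>\tau)\le\delta$ for every $\varepsilon$ and every sequence of NTP distributions in $\cP$. Let $\Rf$ and $\Rp$ be the infima of the attainable accuracies in the two settings. Let $N^*$ be the least $N$ for which $\tau$ is attainable under full observation. Throughout,
\[
n=\log\frac{N}{\log(1/\delta)},\qquad d=k-1,\qquad \beta=\frac{\Delta}{1-\Delta},\qquad \kappa=\kappa_\Delta=\frac2\pi\arctan\sqrt\Delta .
\]

\paragraph{The exact pivotal rate.} Chai and Wang \cite{CW} proved $\Rp\lesssim e^{-\kappa n}$. For small $\Delta$, their lower bound has exponent about $2.04\sqrt\Delta$, whereas $\kappa\approx0.64\sqrt\Delta$. For $\Delta>1/18$, it is only the parametric bound. It also lets the alphabet be arbitrarily large. We close the gap, already on a small known alphabet.

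\begin{Theorem}\label{thm:piv}
If $n\ge0$ and $k\ge1+1/(1-\Delta)$, then, with universal constants,
\[
\Rp\asymp\Big(\frac{\log(1/\delta)}N\Big)^{\frac2\pi\arctan\sqrt\Delta}.
\]
The same holds when the alphabet is unknown.
\end{Theorem}
The condition on $k$ excludes one alphabet size, for which the conclusion is false (Section~\ref{sec:disc}).

\paragraph{The value of full observation.} For fixed $k$, full observation has a parametric rate \cite{CW}. Our central result shows how this advantage disappears as $k$ grows.

\begin{Theorem}\label{thm:gain}
For every $\Delta\in(0,1)$ there are $c,C>0$, depending only on $\Delta$, such that for all $k\ge1/(1-\Delta)$ and $n\ge0$,
\[
c\exp\Big(-\kappa n-\frac{Cn^2}{n+k}\Big)\le\Rf\le C\exp\Big(-\kappa n-\frac{cn^2}{n+k}\Big).
\]
\end{Theorem}
Fix $\Delta$ and $\delta$, and let $k$ depend on $N$ as in Theorem~\ref{thm:piv}. Then $\Rp/\Rf$ stays bounded if and only if $k\gtrsim\log^2N$. It equals $N^{o(1)}$ if and only if $k/\log N\to\infty$.

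\paragraph{A bound uniform in all parameters.} The next result allows $\Delta$ to vanish.

\begin{Theorem}\label{thm:unif}
There are universal $\tau_0,c,C>0$ such that the following holds for $\Delta\le1/3$, $k\ge2$ and $\tau\le\tau_0$. Put
\[
\ell=\log(1/\tau),\qquad m=\sqrt{d\,(d\wedge\ell)},\qquad \cE=m\log\Big(1+\frac m{d\sqrt\Delta}\Big).
\]
Then
\[
c\,e^{c\cE}\le\frac{\tau^2N^*}{\log(1/\delta)}\le C\,e^{C\cE}.
\]
If also $\tau\le(44d)^{-d}/200$, then $N^*\asymp\tau^{-2}\Delta^{-d}\log(1/\delta)$ with universal constants.
\end{Theorem}
There are thus three regimes:
\begin{equation}\label{eq:regimes}
\cE\asymp\begin{cases}
d\log(1/\Delta),&d\le\ell,\\
\sqrt{d\ell}\,\log\big(2\ell/(d\Delta)\big),&\ell\le d\le\ell/\Delta,\\
\ell/\sqrt\Delta,&d\ge\ell/\Delta.
\end{cases}
\end{equation}
The middle regime needs a new estimator. The last assertion of Theorem~\ref{thm:unif} removes a factor of at least $k!$ between the upper and lower bounds of \cite{CW}.

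\subsection{Related Work}
\paragraph{Gumbel--max watermarks.} Li et al.\ \cite{Li} estimate $\varepsilon$ from pivots with the help of purely watermarked auxiliary data. The closest work is \cite{CW}, which drops the auxiliary data and raises both gaps treated here. From it we take the extremal function in Lemma~\ref{lem:score}, the event in \eqref{eq:event}, and the use of NTP distributions with one large atom and several equal small ones. It also proves a version of Lemma~\ref{lem:two} for bounded functions, which limits its own estimators but not arbitrary ones. For detection, Lattimore \cite{Lat} shows that a pivot-based test is nearly optimal against full-data tests under symmetric priors on $P$. We use symmetric priors too.

\paragraph{Duality and polynomial approximation.} Lemma~\ref{lem:dual} is an instance of the duality between two-point lower bounds and linear estimators \cite{JN,PW}. Combining this duality with complex analysis is familiar from population recovery \cite{MS,PSW}. The approximate degree of AND was determined in \cite{BCWZ}, following work on approximate inclusion--exclusion \cite{LN,KLS}. Our lower bound in the middle regime uses the Coppersmith--Rivlin inequality as \cite{BCWZ} does.

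\subsection{Paper Organization}
Sections~\ref{sec:piv} and~\ref{sec:full} construct the estimators. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:disc} says what remains open. The longer proofs and the cited facts are in the appendices.

\subsection{Notation}
The letters $Z,Z_v$ denote independent standard exponential variables, and $|a|$ is the coordinate sum of a nonnegative vector. We write $H^2$ for the Hardy space of the unit disk. Constants $c,C$ may change between lines. They are universal, except in the proofs concerning Theorem~\ref{thm:gain}, where they may depend on $\Delta$.

Memorylessness gives the following description of a watermarked position. If $P=G/|G|$ and $y=\min_vX_v/G_v$, then $(w,y)$ has density $G_we^{-|G|y}$. Given $(w,y)$,
\begin{equation}\label{eq:race}
X_w=G_wy,\qquad X_v=G_vy+Z_v\quad(v\ne w).
\end{equation}
In particular, given $w$, we have $X_w\sim p_wZ$ and $X_v=(p_v/p_w)X_w+Z_v$.

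\section{Estimation under Pivotal Statistics Reduction}\label{sec:piv}
An \emph{$(\eta,A)$-score} is a function $T$ of one observation with three properties. Its mean is $1$ at non-watermarked positions. Its mean has absolute value at most $\eta$ at watermarked positions. Its second moment is at most $A^2$ at both.

\begin{Lemma}\label{lem:mom}
If an $(\eta,A)$-score exists, then accuracy $\eta+CAe^{-n/2}$ is attainable.
\end{Lemma}
\begin{proof}
At every position, $1-T$ has mean within $\eta$ of $\varepsilon$. Take the median of its averages over $\lceil8\log(1/\delta)\rceil$ equal blocks. By Chebyshev's inequality, each average has the stated accuracy with probability at least $3/4$. Hoeffding's inequality then controls the median. If $N$ is smaller than the number of blocks, the claim is trivial because $A\ge1$.
\end{proof}

The transform
\[
\widehat\phi(z)=\frac1{1-z}\int_0^\infty\phi(x)e^{-x/(1-z)}\,dx
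\]
maps the $j$th Laguerre polynomial to $z^j$. It is therefore an isometry from $L^2(e^{-x}dx)$ onto $H^2$. Also, $\widehat\phi(1-p)=\E\phi(pZ)$ for $0<p\le1$.

\begin{Lemma}[essentially \cite{CW}]\label{lem:score}
For $n\ge0$ there is a real function $\phi$ with $\E\phi(Z)=1$ and
\[
|\E\phi(pZ)|\le2e^{-\kappa n}\quad(0<p\le1-\Delta),\qquad \E\phi(pZ)^2\le4e^{(1-2\kappa)n}\quad(0<p\le1).
\]
\end{Lemma}
\begin{proof}
Take
\[
\widehat\phi(z)=\frac1{\cosh(\kappa n)}\cos\Big(\frac{2n}\pi\operatorname{arctanh}\sqrt{\frac{z-\Delta}{1-\Delta z}}\Big).
\]
This is holomorphic because the cosine is even. It has real coefficients and equals $1$ at $0$. The cosine is bounded by $1$ on $[\Delta,1)$. It is bounded by $\cosh(n/2)$ on the disk, where $|\operatorname{Im}\operatorname{arctanh}|\le\pi/4$. Finally, the transform of $x\mapsto\phi(px)$ is $\widehat\phi(1-p+pz)$, whose $H^2$ norm is at most $\sup|\widehat\phi|$.
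\end{proof}
The score $\phi(X_w)$ does not depend on $k$. It gives the upper bound in Theorem~\ref{thm:piv}.

\section{Estimation with Full Observation}\label{sec:full}
\subsection{Tilting the Pivotal Score}
The unselected coordinates can be used to enlarge $\Delta$, at a price in variance. For $\mu\in[0,1]$, define $\Delta'$ by $\Delta'/(1-\Delta')=(1+\mu)\beta$. Put $\kappa'=\kappa_{\Delta'}$ and $n'=n-d\mu^2$. There is $c_1=c_1(\Delta)\in(0,1]$ with $\kappa'\ge\kappa+c_1\mu$ for all such $\mu$. Choose $\mu=c_1n/(n+d)$, so that $n'\ge0$. Let $\phi$ be given by Lemma~\ref{lem:score} for $(\Delta',n')$, and set
\[
T=\phi(X_w)\,(1+\mu)^d\exp\Big(-\mu\sum_{v\ne w}X_v\Big).
\]

At a non-watermarked position, $T$ has mean $1$. At a watermarked position, condition on $w$ and put $s=1/p_w-1\ge\beta$ and $p'=1/(1+(1+\mu)s)\le1-\Delta'$. By \eqref{eq:race}, the conditional mean is
\[
(1+s)\int_0^\infty\phi(x)e^{-(1+s+\mu s)x}\,dx=\frac{p'}{p_w}\,\E\phi(p'Z).
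\]
Its absolute value is at most $2e^{-\kappa'n'}$. In both cases the tilt multiplies the second moment by at most $((1+\mu)^2/(1+2\mu))^d\le e^{d\mu^2}$. Lemma~\ref{lem:mom} gives $\Rf\le Ce^{-\kappa'n'}$, and
\[
\kappa'n'\ge\kappa n+c_1\mu n-\frac{d\mu^2}2\ge\kappa n+\frac{c_1^2n^2}{2(n+d)}.
\]
This proves the upper bound in Theorem~\ref{thm:gain}.

\subsection{Approximate Inclusion--Exclusion}
By Lemma~\ref{lem:mom}, a $(\tau/2,A)$-score gives $N^*\le CA^2\tau^{-2}\log(1/\delta)$. We need one with $\log A\lesssim\cE$ in each regime of \eqref{eq:regimes}.

For $d\ge\ell/\Delta$, use Lemma~\ref{lem:score} with $\kappa n=\log(4/\tau)$. For $d\le\ell$, use the score of \cite{CW},
\begin{equation}\label{eq:event}
T=\Delta^{-d}\,\ind\Big\{\sum_{v\ne w}X_v<\beta X_w\Big\}.
\end{equation}
The event is impossible under the watermark, by \eqref{eq:race}, and otherwise has probability $\Delta^d$. So \eqref{eq:event} is a $(0,\Delta^{-d/2})$-score for every $d$. This also gives the upper bound in the last assertion of Theorem~\ref{thm:unif}.

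The score \eqref{eq:event} is costly because it requires all $d$ unselected coordinates to be small at once. In the middle regime we replace this conjunction by a polynomial of degree $O(\sqrt{d\ell})$.

\begin{Proposition}\label{prop:and}
If $\Delta\le1/3$, $\tau\le1/4$ and $\ell\le d\le\ell/\Delta$, there is a $(\tau/2,A)$-score with $\log A\le Cm\log(2\ell/(d\Delta))$.
\end{Proposition}
The proof is in Appendix~\ref{app:and}. It completes the upper bounds in Theorem~\ref{thm:unif}.

\section{Information-Theoretic Lower Bounds}\label{sec:lower}
We first show that every estimator yields a score. Let $\E_0$ denote expectation at a non-watermarked position with uniform $P$. Let $\E_P$ denote expectation at a watermarked position, and put $\E_\Lambda=\int\E_P\,d\Lambda(P)$. A function is \emph{symmetric} if it is invariant under relabeling of the tokens.

\begin{Lemma}\label{lem:dual}
In either setting, suppose that $\tau\le1/40$ is attainable. Put $\eta=100\tau$ and $A=\eta e^{n/2}$. For every finitely supported prior $\Lambda$ on $\cP$, there is a symmetric function $T$ of one observation with
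\[
\E_0T=1,\qquad \sup_{P\in\cP}|\E_PT|\le\eta,\qquad \E_0T^2+\E_\Lambda T^2\le A^2.
\]
\end{Lemma}

\begin{Lemma}\label{lem:two}
If $\|H\|_{H^2}\le A$ and $|H|\le\eta$ on $[\Delta,1)$, then $|H(0)|\le2\eta^{1-2\kappa}A^{2\kappa}$.
\end{Lemma}
Both lemmas are proved in Appendix~\ref{app:dual}. In proving lower bounds we may assume $\tau\le1/40$.

\subsection{Lower Bound under Pivotal Statistics Reduction}
Let $T=\phi(X_w)$ come from Lemma~\ref{lem:dual}. Put $F(p)=p\,\E\phi(pZ)$ and $F(0)=0$. Then $F$ is bounded on $[0,1]$, and $|\sum_vF(p_v)|\le\eta$ for all $P\in\cP$. We show that the individual terms are small too, by a doubling argument of Hyers--Ulam type.

Let $j_0=\lceil1/(1-\Delta)\rceil$ and $a=1/j_0$. Then $k\ge j_0+1$ and $a\le1-\Delta\le2a$. The flat distribution on $j_0$ tokens gives $|F(a)|\le\eta/j_0$. Keeping $j_0-2$ atoms equal to $a$ then gives
\[
|F(x)+F(y)+F(z)|\le2\eta\qquad\text{if }x+y+z=2a\text{ and }x,y,z\in[0,1-\Delta].
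\]
Let $M=\sup_{[0,a]}|F|$. We apply this to three kinds of triples.
\begin{itemize}
\item For $p\in[a/2,a]$, the triple $(p,p,2a-2p)$ gives $|F(p)|\le M/2+\eta$.
\item For $p\in[0,a/2]$, the triple $(p,a-p,a)$ then gives $|F(p)|\le M/2+4\eta$. Hence $M\le8\eta$.
\item For $p\in[a,1-\Delta]$, the triple $(p,2a-p,0)$ gives $|F(p)|\le10\eta$.
\end{itemize}
So $H(z)=(1-z)\widehat\phi(z)$ is bounded by $10\eta$ on $[\Delta,1)$. It satisfies $H(0)=1$ and $\|H\|_{H^2}\le2A$. Lemma~\ref{lem:two} gives $1\le20\eta e^{\kappa n}$, that is, $\tau\ge e^{-\kappa n}/2000$. Not knowing the alphabet only makes the problem harder, so Theorem~\ref{thm:piv} is proved.

\subsection{Lower Bound under Full Observation}
Let $j_0$ be as above. Let $\Lambda_\lambda$ be the prior that picks an integer $j\in[j_0,\lambda]$ uniformly and returns a flat distribution on $j$ tokens.

\begin{Proposition}\label{prop:large}
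There are $K,C_1,C$, depending only on $\Delta$, with the following property. Let $n\ge1$, $d\ge C_1n$ and $\lambda=Kn$. Suppose that $T$ is symmetric, that $\sup_{P \in \cP}|\E_PT|\le1$, and that $\E_0T^2+\E_{\Lambda_\lambda}T^2\le e^n$. Then
\[
|\E_0T|\le C\exp(\kappa n+Cn^2/d).
\]
\end{Proposition}
Apply this to $T/\eta$, with $T$ from Lemma~\ref{lem:dual}. It gives the lower bound in Theorem~\ref{thm:gain} when $n\ge1$ and $d\ge C_1n$. In all other cases, the bound $A\ge1$, that is, $\tau\ge e^{-n/2}/100$, suffices.

The proof, in Appendix~\ref{app:large}, gives one token weight $1$. It divides a further weight $s$ among other tokens by cutting a circle of length $s$ at Poisson points of rate $\lambda$. Up to a negligible error, the mean of $T$ is then an entire function of $s$. This function is bounded on a long real interval starting at $\beta$, and it is close to $\E_0T$ at $s=0$. In the variable $z=s/(1+s)$, we control it on a disk of radius $1-O(n/d)$. Applying Lemma~\ref{lem:two} on this slightly smaller disk costs the factor $e^{Cn^2/d}$.

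For Theorem~\ref{thm:unif} we need two more bounds, proved in Appendices~\ref{app:small} and~\ref{app:mid}. In both, $\Delta\le1/3$, and $T,\eta,A$ are as in Lemma~\ref{lem:dual}.

\begin{Proposition}\label{prop:small}
If $0<\gamma\le1$ and $\eta\le\frac12(\gamma/44)^d$, then $A^2\ge((1+\gamma)\Delta)^{-d}/36$.
\end{Proposition}

\begin{Proposition}\label{prop:mid}
There are universal $C_2\ge1$ and $\tau_0>0$ such that $\log A\ge cm\log(\ell/(d\Delta))$ whenever $\tau\le\tau_0$ and $C_2\ell\le d\le\ell/(100\Delta)$.
\end{Proposition}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:unif}]
We have $\tau^2N/\log(1/\delta)=10^{-4}A^2$. Proposition~\ref{prop:small} with $\gamma=1/d$ gives the last assertion. It remains to show that $\log A\ge c\cE-C$. We may decrease $d$, because a verifier can add unused tokens with simulated coordinates. We also use $\cE\le(d\wedge\ell)/\sqrt\Delta$.

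If $d\le C_2\ell$ or $\Delta\ge1/(200C_2)$, then $\cE\lesssim(d\wedge\ell)\log(1/\Delta)$. Replace $d$ by $d\wedge\lfloor\ell/8\rfloor$ and apply Proposition~\ref{prop:small} with $\gamma=1$. Its hypothesis holds for small $\tau_0$ because $44^{1/8}<e^{1/2}$.

Otherwise, replace $d$ by $d\wedge\lfloor\ell/(100\Delta)\rfloor$, which is at least $C_2\ell$, and apply Proposition~\ref{prop:mid}. If $d$ is unchanged, the resulting bound is at least $c\cE$. If $d$ has decreased, it is at least $c\ell/\sqrt\Delta\ge c\cE$.
\end{proof}

\section{Discussion}\label{sec:disc}
\paragraph{The exceptional alphabet.} Theorem~\ref{thm:piv} omits $k=\lceil1/(1-\Delta)\rceil$. For this $k$, every atom is at least $1-d(1-\Delta)>0$. Take $\widehat\phi(z)=1+z+\dots+z^{M-1}$. Then $\E_0\phi(X_w)=1$ and $\E_P\phi(X_w)=k-\sum_v(1-p_v)^M$. All second moments are at most $kM$, since the density of $X_w$ is at most $ke^{-x}$. The score $(k-\phi(X_w))/d$ with $M=\lceil C_\Delta(n+1)\rceil$ gives $\Rp\lesssim_\Delta\sqrt{n+1}\,e^{-n/2}$. So pivots alone reach a nearly parametric rate in this case.

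\paragraph{What remains open.} Under full observation, we determine the risk up to constant factors for $k\gtrsim\log^2N$ and in the small-alphabet range of Theorem~\ref{thm:unif}. In between, our bounds match only up to the constants in the exponents. In particular, we do not find the exact power of $N$ when $k\asymp\log N$. Theorem~\ref{thm:unif} is proved only for $\Delta\le1/3$, and all our estimators use the value of $\Delta$.

\appendix
\section{Remaining Proof of Upper Bounds}
\subsection{Proof of Proposition~\ref{prop:and}}\label{app:and}
Symmetrize and rescale the polynomial of Fact~\ref{f:and}. This gives a symmetric multilinear polynomial $q$ of degree $D\le d\wedge Cm$, with $q(1,\dots,1)=1$ and $|q|\le\tau/4$ at the other vertices of $\{0,1\}^d$. By multilinearity, on $[0,1]^d$ we have $|q|\le1$ and $|q(\zeta)-\prod_v\zeta_v|\le\tau/4$. Put $b=\beta m/(4\ell)\le1$ and $\omega=1-e^{-b}$, and define
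\[
I_v=\ind\{X_v<b\}/\omega,\qquad T=e^m\,\ind\{X_w\ge m\}\,q\big((I_v)_{v\ne w}\big).
\]
At a non-watermarked position, $T$ has mean $1$.

At a watermarked position, $\Pr(X_w\ge m)\le e^{-m}$. Given $w$ and a value $X_w\ge m$, we have $X_v=\sigma_v+Z_v$ with $\sum_{v\ne w}\sigma_v\ge\beta m$. The $I_v$ are then independent, with means
\[
\zeta_v=\frac{(e^b-e^{\sigma_v})_+}{e^b-1}\le e^{-\sigma_v/(2b)}.
\]
Hence $\prod_v\zeta_v\le\tau^2$ and $|\E T|\le\tau/2$.

For the second moment, write $q(\theta,\dots,\theta)=\sum_iq_i\theta^i$. Fact~\ref{f:cheb} gives $|q_i|\le6^D$. Let $M=\#\{v\ne w:X_v<b\}$, and let $(x)_i$ be the falling factorial. Then
\[
q(I)=\sum_{i\le D}q_i\frac{(M)_i}{(d)_i\,\omega^i}.
\]
With or without the watermark, given $(w,X_w)$, the count $M$ is stochastically at most $\mathrm{Bin}(d,\omega)$. With $\nu=d\omega$, the conditional moments satisfy
\[
\E(M)_i^2=\sum_l\binom il^2l!\,\E(M)_{2i-l}\le\nu^i(\nu+i)^i.
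\]
Since $(d)_i\ge(d/e)^i$, we obtain $\E T^2\le e^m(D+1)^2(6e)^{2D}(1+D/\nu)^D$. Finally, $\nu\ge db/2$ gives $D/\nu\le C\ell/(d\Delta)$. \qed

\section{Remaining Proof of Lower Bounds}
\subsection{Proofs of Lemmas~\ref{lem:dual} and~\ref{lem:two}}\label{app:dual}
\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Relabel the tokens uniformly at random at each position. Non-watermarked positions then have the law underlying $\E_0$. Watermarked positions have a symmetric density $L_P\le k$ with respect to that law. Put $L_\sigma=\int L_P\,d\sigma$ and $\rho=1+L_\Lambda$. We work in the Hilbert space of symmetric functions with $\|f\|^2=\E_0[f^2/\rho]$. There $\|1\|\le1$ and $|\E_0f|\le\sqrt2\|f\|$.

Let $\sigma$ be a finitely supported signed measure on $\cP$, with total variation at most $1/(40\tau)$ and total mass $\bar\sigma$. Suppose first that $\bar\sigma\ge1/2$. The positive measures
\[
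\mu_0=\Lambda/4+5\tau|\sigma|,\qquad\mu_1=\mu_0+5\tau\sigma
\]
have masses $\varepsilon_0,\varepsilon_1\le1/2$ that differ by more than $2\tau$. Take $\varepsilon=\varepsilon_i$ and draw the NTP distributions independently from $\mu_i/\varepsilon_i$. The observations are then i.i.d.\ with density $1-\varepsilon_i+L_{\mu_i}\ge\rho/4$. The two laws therefore satisfy $\chi^2\le100\tau^2\|L_\sigma-\bar\sigma\|^2$.

The estimator distinguishes these laws with both errors at most $\delta$. The Bretagnolle--Huber inequality gives $N\chi^2\ge\log(1/(4\delta))\ge\frac13\log(1/\delta)$. Thus
\[
\|L_\sigma-\bar\sigma\|^2\ge\frac1{300\tau^2e^n}.
\]
The choice $\sigma=\Lambda$ has $\|L_\Lambda-1\|^2\le2$, so $A\ge4$. In general $\|L_\sigma-\bar\sigma\|\le(1+\sqrt2)\|L_\sigma-1\|$, so $\|L_\sigma-1\|\ge1/A$. If instead $\bar\sigma<1/2$, then $\|L_\sigma-1\|\ge1/(2\sqrt2)\ge1/A$.

Hence $1$ is at distance at least $1/A$ from the convex set of all these $L_\sigma$. By separation, some unit vector $h$ satisfies
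\[
\langle h,1\rangle-\frac1{40\tau}\sup_{P}|\langle h,L_P\rangle|\ge\frac1A.
\]
Take $T=h/(\rho\langle h,1\rangle)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Assume first that $H$ is holomorphic across the unit circle. Let $\omega$ be harmonic measure at $0$ for the disk with $[\Delta,1)$ removed. The map $\zeta=\sqrt{(z-\Delta)/(1-\Delta z)}$ takes this domain to the upper half-disk, and takes $0$ to $i\sqrt\Delta$. There the harmonic measure of the arc is $\frac2\pi\arg\frac{1+\zeta}{1-\zeta}$. So $\omega$ gives the circle mass $2\kappa$. By monotonicity in the domain, $\omega$ is at most normalized arc length on the circle. Subharmonicity and Jensen's inequality give
\[
\log|H(0)|\le(1-2\kappa)\log\eta+\kappa\log\frac{A^2}{2\kappa},
\]
and $(2\kappa)^{-\kappa}\le2$. For general $H$, apply this to $H(rz)$ with $\Delta/r$ in place of $\Delta$, and let $r\uparrow1$.
\end{proof}

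\subsection{Proof of Proposition~\ref{prop:large}}\label{app:large}
In this proof $A=e^{n/2}$ and $m$ is a running index. We take $K\ge\max(8/\Delta,4j_0)$, and also larger than a universal constant specified below. We then take $C_1$ large enough that $d\ge\lambda$ and $\alpha:=8K\lambda/d\le1-\sqrt\Delta$.

\paragraph{Step 1: an orthogonal expansion.} Write $T=T_x((X_v)_{v\ne w})$ with $x=X_w$, where $T_x$ is symmetric in its $d$ arguments. Let $Z=(Z_1,\dots,Z_d)$, $\overline T(x)=\E T_x(Z)$ and $\|T_x\|^2=\E T_x(Z)^2$. Then $\int e^{-x}\|T_x\|^2dx\le A^2$.

The density of $Z_i+a$ with respect to the law of $Z_i$ is $1+\xi_a$, where $\xi_a(z)=e^a\ind\{z>a\}-1$. The variable $\xi_a(Z_i)$ has mean $0$ and variance $e^a-1\le ae^a$. For $a\in\mathbb R_+^m$ with $m\le d$, put
\[
[T_x]_a=\E\Big[T_x(Z)\prod_{i\le m}\xi_{a_i}(Z_i)\Big].
\]
Placing this product on the $\binom dm$ different sets of coordinates gives orthogonal functions, all having the same inner product with $T_x$. Bessel's inequality and $\binom dm\ge(d/m)^m$ give
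\begin{equation}\label{eq:bessel}
|[T_x]_a|\le\|T_x\|\Big(\frac{e^mm!}{d^m}\prod_{i\le m}(e^{a_i}-1)\Big)^{1/2}.
\end{equation}

For $t\in(0,\infty)^j$ with $j\le d$, let $P(t)$ have weights $G=(1,t_1,\dots,t_j,0,\dots,0)$. With $y$ as in \eqref{eq:race}, put $\Psi(t)=\E_{P(t)}[T\ind\{y\le n\}]$. At most $j+1$ tokens can be selected, so $\E_{P(t)}T^2\le(j+1)A^2$. Also $\Pr(y>n)=e^{-(1+|t|)n}$. Therefore
\begin{equation}\label{eq:psi}
|\Psi(t)|\le\sqrt{j+1}\,A,\qquad\text{and}\qquad|\Psi(t)|\le1+\sqrt{j+1}\,e^{-|t|n/2}\quad\text{if }P(t)\in\cP.
\end{equation}
For $t\in(0,\infty)^m$ and $s\in\mathbb C$, define
\begin{align}
\psi_t(y)&=[T_y]_{yt}+\sum_{i\le m}t_i[T_{t_iy}]_{y(t_{-i},1)}+\sum_{i\le m}t_i[T_{t_iy}]_{yt_{-i}},\label{eq:three}\\
\Phi_t(s)&=\int_0^ne^{-(1+s)y}\psi_t(y)\,dy,\notag
\end{align}
where $t_{-i}$ is $t$ without its $i$th entry. Use \eqref{eq:race} and expand the products of the densities $1+\xi$. This gives
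\begin{equation}\label{eq:expand}
\Psi(t)=\sum_{S\subseteq[j]}\Phi_{t_S}(|t|).
\end{equation}
The first term of \eqref{eq:three} comes from selecting the token of weight $1$. The other two come from selecting the token of weight $t_i$.

\paragraph{Step 2: the size of the terms.} When $m=1$, the last term of \eqref{eq:three} is $t\overline T(ty)$. We call it \emph{exceptional}, and a superscript $\circ$ means that it is omitted. Write $u=\lambda t$ and $B=1+\lambda/\sqrt d$. For $a\ge0$, put
\[
\|\psi\|_a^2=\int_0^ne^{-(1+2a)y}\psi(y)^2dy,\qquad b_m(a)=\sqrt{m!}\,\sup_{0\le y\le n}e^{-ay}\Big(\frac y{\lambda d}\Big)^{m/2}.
\]
For $m\le d$, the bounds $y\le n$ and $e^{-2ay}y^m\le m!(2a)^{-m}$ give
\begin{equation}\label{eq:b}
b_m(a)\le K^{-m/2},\qquad b_m(a)\le m!\,(2a\lambda d)^{-m/2}\quad(a>0).
\end{equation}
We apply \eqref{eq:bessel} to \eqref{eq:three}, together with
\[
\sqrt{t_ie^{nt_i}}\le2\lambda^{-1/2}e^{u_i/8},\qquad\int_0^nt_i^2\|T_{t_iy}\|^2dy\le A^2t_ie^{nt_i}.
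\]
Apart from a common factor $A(2\sqrt e)^me^{|u|/8}$, the norms $\|\cdot\|_a$ of the three kinds of terms are bounded as follows.
\begin{itemize}
\item The first term is bounded by $b_m(a)$.
\item Each term of the first sum is bounded by $\sqrt{m/(\lambda d)}\,b_{m-1}(a)$. Here the weight $e^{-y/2}$ cancels the factor $(e^y-1)^{1/2}$.
\item For $m\ge2$, each term of the second sum is bounded by $\lambda^{-1}\sqrt{m/d}\,b_{m-2}(a)$. Here we use $e^{-y/2}\sqrt y\le1$.
\end{itemize}
Hence, for a universal $C_0\ge1$,
\begin{equation}\label{eq:fine}
\|\psi_t^\circ\|_a\le AB\,C_0^{m+1}e^{|u|/8}\sum_{i=0}^{2\wedge m}\lambda^{-i}b_{m-i}(a).
\end{equation}
The exceptional term has $\|\cdot\|_0$ norm at most $2A\lambda^{-1/2}e^{u/8}$. Put $\theta=C_0/\sqrt K$, and require $\theta\le2^{-10}$. By \eqref{eq:b}, $B\le2\sqrt\lambda$ and Cauchy--Schwarz,
\begin{equation}\label{eq:crude}
|\Phi_t(s)|\le\|\psi_t\|_0\le CA\sqrt\lambda\,\theta^me^{|u|/8}\qquad(s\ge0).
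\end{equation}

\paragraph{Step 3: an entire function that is bounded on an interval.} Define
\[
F(s)=\Phi_\emptyset(s)+\sum_{m=1}^d\int_{\mathbb R_+^m}\mathcal K_m(s,u)\,\Phi_{u/\lambda}(s)\,e^{-|u|}du,\qquad
\mathcal K_m(s,u)=\frac{\lambda s}m\sum_{l<m}\binom m{l+1}\frac{(\lambda s-|u|)^l}{l!}.
\]
Let $e_m(x)=\sum_{l\le m}x^l/l!$, so that $e_m(x)\le8^me^{x/8}$. The binomial theorem gives
\begin{equation}\label{eq:K}
|\mathcal K_m(s,u)|\le16^me^{|u|/8}e_m(\lambda|s|).
\end{equation}
By \eqref{eq:fine}, \eqref{eq:K} and the bound on the exceptional term, the integrals converge locally uniformly in $s$. So $F$ is entire. Since $F(0)=\E_0[T\ind\{X_w\le n\}]$, we have $|F(0)-\E_0T|\le Ae^{-n/2}=1$. We claim that
\begin{equation}\label{eq:slit}
|F(s)|\le C\qquad\text{for }\beta\le s\le d/(20\lambda).
\end{equation}

Let $j\sim\mathrm{Poisson}(\lambda s)$. Given $j\ge1$, let $t$ be uniform on the simplex $\{t\in\mathbb R_+^j:|t|=s\}$. For $j=0$, let $t$ be empty. Put
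\[
W=\sum_{S\subseteq[j],\ |S|\le d}\Phi_{t_S}(s).
\]
By \eqref{eq:expand}, $W=\Psi(t)$ when $1\le j\le d$.

For $1\le m<j$, any $m$ coordinates of $t$ have density $\frac{(j-1)!}{(j-1-m)!}(s-|t'|)^{j-1-m}s^{1-j}$ at $t'$, for $|t'|<s$. Multiply by $\binom jm$ and average over $j=m+1+i$. In the variable $u=\lambda t'$, with $x=\lambda s-|u|$, the result is
\[
e^{-\lambda s}\,\frac{\lambda s}m\sum_{i\ge0}\binom{m+i}{m-1}\frac{x^i}{i!}=\mathcal K_m(s,u)e^{-|u|}\qquad(|u|<\lambda s).
\]
The equality follows from Vandermonde's identity $\binom{m+i}{m-1}=\sum_l\binom il\binom m{l+1}$. Thus $F(s)$ and $\E W$ differ only in the regions $|u|>\lambda s$ and in the term $S=[j]$ with $j\ge1$. There are four contributions to bound.
\begin{enumerate}
\item We have $\int_{|u|>\lambda s}e^{-3|u|/4}du\le4^me^{-\lambda s/2}$. By \eqref{eq:crude} and \eqref{eq:K}, the regions $|u|>\lambda s$ contribute at most $CA\sqrt\lambda\,e^{-3\lambda s/8}\sum_m(512\theta)^m$.
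\item The term $S=[j]$ contributes at most $CA\sqrt\lambda\,e^{\lambda s/8}\E\theta^j\le CA\sqrt\lambda\,e^{-\lambda s/2}$.
\item The event $j>d$ contributes to $\E|W|$ at most $CA\sqrt\lambda\,e^{\lambda s/8}2^{-d}\E4^j\le CA\sqrt\lambda\,e^{-\lambda s}$. Here we use $d\ge20\lambda s$.
\item Suppose $j\le d$. Since $s\ge\beta$, we have $P(t)\in\cP$ unless $j=0$ or some $t_i>(1-\Delta)(1+s)$. For $h<s$, the expected number of $t_i>h$ is $\lambda se^{-\lambda h}$. So the bad event has probability at most $(1+\lambda s)e^{-(1-\Delta)\lambda s}$. By \eqref{eq:psi} and $|\Phi_\emptyset(s)|\le A$, it contributes at most $A(1+\lambda s)e^{-(1-\Delta)\lambda s/2}$.
\end{enumerate}
All four are at most $C$, because $(1-\Delta)\lambda s\ge K\Delta n\ge8n$. By \eqref{eq:psi}, the rest of $\E|W|$ is at most $1+\sqrt{1+\lambda s}\,e^{-sn/2}\le C$. This proves \eqref{eq:slit}.

\paragraph{Step 4: a bound on a circle.} Let $z=s/(1+s)$ and $r=\sqrt{1-\alpha}$. The circle $|z|=r$ corresponds to the circle
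\[
\Gamma=\{s:\ \operatorname{Re}s+\tfrac12=\tfrac\alpha2|1+s|^2\}.
\]
On $\Gamma$ we have $|s|\le|1+s|$ and $|1+s|\ge1/2$. For $\rho=1,2,4,\dots$, let $\Gamma_\rho$ be the part of $\Gamma$ where $\rho/2\le|1+s|\le\rho$. It lies in the half-plane $\operatorname{Re}s\ge a-1/2$, where $a=K\lambda\rho^2/d$.

By Fact~\ref{f:carl}, $\|\Phi_t^\circ\|_{L^2(\Gamma_\rho)}\le C\|\psi_t^\circ\|_a$. Combine this with \eqref{eq:fine}, \eqref{eq:K} and Minkowski's inequality. Since $e_m(x)\le(1+x)e_{m-1}(x)$, the factors $\lambda^{-i}$ in \eqref{eq:fine} let us shift the index at a cost of $C\rho^2$. We obtain
\[
\|F^\circ\|_{L^2(\Gamma_\rho)}\le CAB\rho^2\sum_{m=0}^d(22C_0)^me_m(\lambda\rho)\,b_m(a).
\]
Now $e_m(x)\le e^m+(m+1)x^m/m!$, as one sees by treating $x\le m$ and $x>m$ separately. The two bounds in \eqref{eq:b} therefore give
\[
e_m(\lambda\rho)b_m(a)\le(e^m+m+1)K^{-m/2}.
\]
As $\theta\le2^{-10}$, the sum over $m$ is bounded. On $\Gamma_\rho$ we have $|1-z|\le2/\rho$ and $|dz|\le4\rho^{-2}|ds|$. Summing over $\rho$ yields
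\begin{equation}\label{eq:circle}
\int_{|z|=r}\big|(1-z)^2F^\circ(s)\big|^2|dz|\le CA^2B^2.
\end{equation}

\paragraph{Step 5: the exceptional term.} This is where the prior $\Lambda_\lambda$ is used. Let $I(h)=\lambda\int_0^h|\overline T(x)|dx$. We claim that
\begin{equation}\label{eq:I}
I(h)\le CAB(1+\lambda h)^2e^{h/2}.
\end{equation}
By monotonicity we may assume $h\ge1/\lambda$. For $h\ge1/(4j_0)$, Cauchy--Schwarz gives $I(h)\le\lambda Ae^{h/2}$, which suffices.

For smaller $h$, the interval $[1/(2h),1/h]$ lies in $[j_0,\lambda]$ and contains at least $1/(4h)$ integers. For one of them, $j$, the flat distribution on $j$ tokens has $\E_{(j)}T^2\le4\lambda hA^2$. By \eqref{eq:race},
\[
\E_{(j)}|T|=j\int_0^\infty e^{-jx}\,\E|T_x|(Z+x\ind_{j-1})\,dx,
\]
where $\ind_{j-1}$ has $j-1$ ones and its other entries are zero. For $x\le1/j$, apply \eqref{eq:bessel} to $|T_x|$. It shows that the shift changes the inner expectation by at most
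\[
\|T_x\|\sum_{m\ge1}\frac{(2ej/d)^{m/2}}{\sqrt{m!}}\le C\sqrt{j/d}\,\|T_x\|.
\]
Since $j\int_0^{1/j}\|T_x\|dx\le C\sqrt j\,A$, we get
\[
j\int_0^{1/j}|\overline T(x)|dx\le e\,\E_{(j)}|T|+CAj/\sqrt d\le CAB\sqrt{\lambda h}.
\]
As $h\le1/j$ and $\lambda/j\le2\lambda h$, this proves \eqref{eq:I}.

Because $\mathcal K_1=\lambda s$, for $\operatorname{Re}s\ge-1/2$ we have
\begin{align*}
|F(s)-F^\circ(s)|&\le|s|\int_0^\infty\!\!\int_0^nue^{-u-y/2}\,|\overline T(uy/\lambda)|\,dy\,du\\
&=\frac{|s|}2\int_0^\infty\!\!\int_0^\infty e^{-u-v/2}\,I\big(u(v\wedge n)/\lambda\big)\,dv\,du\le CAB|s|.
\end{align*}
On $\Gamma$, $|1-z|^2|s|\le2$. So \eqref{eq:circle} also holds with $F$ in place of $F^\circ$.

\paragraph{Step 6: conclusion.} Let $H(z)=(1-z)^2F(z/(1-z))$. The function $H(rz)$ has $H^2$ norm at most $CAB$. It is bounded by $C$ on $[\Delta/r,1)$, by \eqref{eq:slit} and $r/(1-r)\le2/\alpha\le d/(20\lambda)$. Lemma~\ref{lem:two} gives
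\[
|F(0)|\le C(AB)^{2\kappa_{\Delta/r}}\le CB\exp(n\kappa_{\Delta/r}).
\]
Finally, $\kappa_{\Delta/r}\le\kappa+Cn/d$ and $B\le Ce^{n^2/d}$. \qed

\subsection{Proof of Proposition~\ref{prop:small}}\label{app:small}
Let $\beta'=(1+\gamma)\beta\le1$. Let $g$ be the survival function of $\beta$ plus a sum of $d+1$ independent uniform variables on $[0,\gamma\beta/(d+1)]$. Then $g\in C^d$, $g=1$ on $[0,\beta]$, and $g=0$ on $[\beta',\infty)$. Differentiating one uniform density at a time gives $\|g^{(j)}\|_1\le(4d/(\gamma\beta))^{j-1}$ for $1\le j\le d$.

On $[0,\infty)^d$, define the signed measure
\[
\Sigma(da)=\sum_{S\subseteq[d]}g^{(|S|)}(|a|)\,da_S\,\delta_0(da_{S^c}).
\]
By the fundamental theorem of calculus in each variable, $\Sigma\{a\le x\}=g(|x|)$. The measure has a unit atom at $0$. The rest of it lies in $\{\beta\le|a|\le\beta'\}$ and has total variation at most
\[
\sum_{j=1}^d\binom dj\frac{(8d/\gamma)^{j-1}}{(j-1)!}\le(44/\gamma)^d.
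\]
Let $P(a)$ give weight $1$ to token $0$ and weights $a_v$ to tokens $v=1,\dots,d$. Then $\E_{P(0)}T=\E_0T=1$ by symmetry. Also $P(a)\in\cP$ whenever $\beta\le|a|\le\beta'$. Hence $\int\E_{P(a)}T\,d\Sigma\ge1/2$.

Now fix $X$, and put $Y=\sum_{v\ge1}X_v$. The set of $a$ for which token $0$ is selected has $\Sigma$-measure $g(Y/X_0)$. For a token $w\ge1$, the corresponding measure is
\[
\int_{X_w/X_0}^\infty g'(aY/X_w)\,da=-\frac{X_w}Y\,g(Y/X_0).
\]
The ratio $X_w/Y$ is independent of $Y/X_0$ and has second moment $2/(d(d+1))$. Each $T(w,\cdot)$ has $L^2$ norm at most $A$, by symmetry. Therefore
\[
\frac12\le(1+\sqrt2)\,A\Pr(Y\le\beta'X_0)^{1/2}\le3A\Big(\frac{\beta'}{1+\beta'}\Big)^{d/2}\le3A\big((1+\gamma)\Delta\big)^{d/2}.\qquad\qed
\]

\subsection{Proof of Proposition~\ref{prop:mid}}\label{app:mid}
Put $J=\lceil\ell\rceil$, $b=\beta/J$ and $\nu=db$. Then $4\nu\le6d\Delta/\ell\le0.06$. Let $\Psi(j)$ be the watermarked mean of $T$ when one token has weight $1$, $j$ tokens have weight $b$, and the rest have weight $0$. Then $\Psi(0)=1$, and $|\Psi(j)|\le\eta$ for $J\le j\le d$. Write $\Psi(j)=\sum_i\binom ji\partial_i$ for $0\le j\le d$.

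Choose the token of weight $1$ uniformly, and give each other token weight $b$ independently with probability $\theta$. The mean of $T$ is then $\sum_i\binom di\partial_i\theta^i$. The density of $(w,X)$ with respect to the law of $\E_0$ is
\[
(1-\theta)^M+V\theta(1-\theta)^R.
\]
Here $M$, $R$ and $V$ count the tokens $v\ne w$ with $X_v<bX_w$, $X_v<X_w$ and $X_v>X_w/b$, respectively. The two terms correspond to $w$ having weight $1$ and weight $b$. Comparing coefficients, for $i\ge1$,
\[
\binom di\partial_i=(-1)^i\,\E_0\Big[T\Big\{\binom Mi-V\binom R{i-1}\Big\}\Big].
\]
Union bounds give
\[
\Pr(M\ge l)\le\binom dl\E(bZ)^l\le\nu^l,\qquad\Pr(V\ge1,\,R\ge l)\le d\binom dl\int_0^\infty e^{-x/b}x^ldx\le\nu^{l+1}.
\]
Use $\binom li\le2^l\ind\{l\ge i\}$, $V\le d$ and Cauchy--Schwarz. This yields $\binom di|\partial_i|\le2dA(4\nu)^{i/2}$.

Let $D=\lfloor c_2m\rfloor$ for a small universal $c_2$, and let $q(x)=\sum_{i\le D}\binom xi\partial_i$. Then $q(0)=1$. At the integers of $[J,d]$,
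\[
|q|\le\eta+3dA(4\nu)^{c_2m/2}.
\]
Apply Fact~\ref{f:cr} on $[J,d]$, and then Fact~\ref{f:cheb} to extrapolate to $0$. The bound grows by a factor of at most $C\exp(CD^2/d+CD\sqrt{J/d})$. This is at most $C\tau^{-1/2}$ for small $c_2$, since $m=\sqrt{d\ell}$. For small $\tau_0$ we have $C\tau^{-1/2}\eta\le1/2$, and so
\[
\log A\ge\frac{c_2m}2\log\frac\ell{6d\Delta}-\frac\ell2-\log d-C.
\]
Here $\ell/(d\Delta)\ge100$, $\ell\le m/\sqrt{C_2}$ and $\log d\le2\log m$. For large $C_2$, the last three terms are absorbed by the first. \qed

\section{Auxiliary Results}
All constants below are universal.

\begin{Fact}[{\cite{BCWZ}; see also \cite[Theorem 4.5]{She}}]\label{f:and}
For $0<\epsilon<1/2$, some multilinear polynomial of degree at most $d\wedge C\sqrt{d\log(1/\epsilon)}$ is within $\epsilon$ of $\prod_vx_v$ on $\{0,1\}^d$.
\end{Fact}

\begin{Fact}[\cite{CR}]\label{f:cr}
If a real polynomial of degree $D\le L$ has absolute value at most $1$ on $\{0,1,\dots,L\}$, then it has absolute value at most $Ce^{CD^2/L}$ on $[0,L]$.
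\end{Fact}

\begin{Fact}[Bernstein's lemma]\label{f:cheb}
Let $q$ have degree $D$, with $|q|\le1$ on $[0,1]$. Then $|q(z)|\le(x+\sqrt{x^2-1})^D$ for complex $z$, where $x=|z|+|z-1|$. In particular, $|q(-h)|\le e^{2D\sqrt h}$ for $h\ge0$. By Cauchy's estimate on the unit circle, all coefficients of $q$ are at most $6^D$ in absolute value.
\end{Fact}

\begin{Fact}[Carleson embedding]\label{f:carl}
Let $f(s)=\int_0^\infty e^{-sy}\varphi(y)dy$ with $\varphi\in L^2$. If $\Gamma$ is the part of a circle lying in $\operatorname{Re}s>0$, then $\int_\Gamma|f|^2|ds|\le C\|\varphi\|_2^2$.
\end{Fact}
Fact~\ref{f:carl} follows from Plancherel's theorem and Carleson's theorem \cite[Chapter II]{Gar}, because a circle has length $O(h)$ inside any square of side $h$.

\end{document}
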